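\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\sse}{\subseteq}
\newcommand{\ra}{\rightarrow}
\newcommand{\nra}{\nrightarrow}
\newcommand{\Erdos}{Erd\H{o}s}

\title{Partitioning Triples at the Successor of an Uncountable Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones proved that $\om_1\ra(\om+m,n)^3$ for all finite $m$ and $n$. We study the corresponding relation $\ka^+\ra(\ka+m,n)^3$ for uncountable regular $\ka$. We show in ZFC that $\om_2\nra(\om_1+2,4)^3$, and that $\ka^+\nra(\ka+2,6)^3$ for every successor cardinal $\ka$. If $\ka$ is weakly compact, then the relation holds for all $m$ and $n$. In the constructible universe, the single instance $\ka^+\ra(\ka+2,4)^3$ characterizes weak compactness among uncountable regular cardinals. Under CH, the least ordinal $\gamma$ with $\gamma\ra(\om_1+2,4)^3$ is exactly $\om_2+1$.
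\end{abstract}

\maketitle

\section{Introduction}

\Erdos\ and Rado showed in \cite{ER56} that every red-blue coloring of the triples from an uncountable set of reals has either a blue set of size four or red sets of order type $\om+m$ for all finite $m$. Milner and Prikry proved the same for $\om_1$ in \cite{MP86}, and reached $\om_1\ra(\om+\om+1,4)^3$ in \cite{MP91}. Jones replaced four by an arbitrary finite number, proving in \cite{Jones07} that
\[
\om_1\ra(\om+m,n)^3\qquad\text{for all } m,n<\om.
\]
He later extended this to partial orders in \cite{Jones08} and to the order type $\om+\om+1$ in \cite{Jones18}.

Less is known when $\om$ is replaced by an uncountable cardinal $\ka$ with $\ka^{<\ka}=\ka$. The stepping-up lemma of \cite{ER56} gives $\ka^+\ra(\ka+1,n)^3$ for all finite $n$. In the other direction, $2^\ka\nra(\ka+2,\om)^3$; see \cite{Jones00}. Both statements are also true at $\ka=\om$, where the theorems above fill the gap between them on the positive side. For pairs, the passage from $\ka+1$ to $\ka+m$ survives at uncountable cardinals: Baumgartner, Hajnal and Todor\v{c}evi\'c proved in \cite{BHT93} that $\ka^+\ra(\ka+m)^2_k$ for all finite $m$ and $k$. We know of no result deciding even the first instance for triples, at any uncountable $\ka$ with $\ka^{<\ka}=\ka$. We therefore take up the following questions.

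\begin{question}\label{q1}
Does the theorem of Milner and Prikry hold one cardinal higher? In particular, does CH imply $\om_2\ra(\om_1+2,4)^3$?
\end{question}

\begin{question}\label{q2}
Which uncountable regular cardinals $\ka$ satisfy $\ka^+\ra(\ka+m,n)^3$ for all finite $m$ and $n$?
\end{question}

\begin{question}\label{q3}
When $\ka^+$ does not suffice, what is the least ordinal $\gamma$ such that $\gamma\ra(\ka+2,n)^3$?
\end{question}

Section \ref{sec.3} answers Question \ref{q1} negatively. By Theorem \ref{thm.succ}, ZFC proves $\om_2\nra(\om_1+2,4)^3$. More generally, $\ka^+\nra(\ka+2,4)^3$ whenever $\ka=\mu^+$ and $2^{<\mu}=\mu$, and $\ka^+\nra(\ka+2,6)^3$ for every successor cardinal $\ka$. Thus under GCH the stepping-up lemma is optimal at each successor $\ka$, already for blue sets of size four. Theorem \ref{thm.inacc} treats inaccessible cardinals on which $\diamondsuit$ holds for a non-reflecting stationary set.

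In Section \ref{sec.4}, Theorem \ref{thm.wc} extends Jones's theorem to every weakly compact cardinal. The proof also covers $\ka=\om$ and uses no forcing. Together these results give a complete answer to Question \ref{q2} in the constructible universe: the cardinals in question are exactly the weakly compact ones (Corollary \ref{cor.L}).

Section \ref{sec.5} shows that the counterexamples cannot be extended by even one point, since $\ka^++1\ra(\ka+2,4)^3$ whenever $\ka^{<\ka}=\ka$. Corollary \ref{cor.numbers} answers Question \ref{q3} for all finite $n\ge4$ and all successor cardinals under GCH. Section \ref{sec.6} lists the cases that we have not settled.

\section{Types of triples and simple facts}\label{sec.2}

We work in ZFC. Given a linear order $L$ and a coloring $c:[L]^3\ra 2$, we write $c(x,y,z)$ only when $x<y<z$. Color $0$ is \emph{red} and color $1$ is \emph{blue}. A set is red, or blue, if all its triples are. The relation $L\ra(\alpha,\beta)^3$ says that every such $c$ has a red set of order type $\alpha$ or a blue set of order type $\beta$. All sums are ordinal sums, and $\ka^{+j}$ is the $j$-th cardinal successor of $\ka$. We use two classical results; see also \cite{HL10}.

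\begin{theorem}\label{thm.classical}
Let $\ka$ be an infinite cardinal.
\begin{enumerate}
\item \textup{(Dushnik--Miller \cite{DM41})} $\ka\ra(\ka,\om)^2$.
\item \textup{(\Erdos--Rado \cite{ER56})} $(2^{<\ka})^+\ra(\ka+1,n)^3$ for every finite $n$.
\end{enumerate}
\end{theorem}

\begin{fact}\label{fact.DM}
Let $\ka$ be an infinite cardinal and let $A$ have order type $\ka$.
\begin{enumerate}
\item Every one-to-one map from $A$ into the ordinals is increasing on some $A'\in[A]^\ka$.
\item Suppose that $c$ has no infinite blue set, that $u$ lies above $A$, and that $c(x,x',x'')=c(x,x',u)$ for all $x<x'<x''$ in $A$. Then $A'\cup\{u\}$ is red for some $A'\in[A]^\ka$.
\end{enumerate}
\end{fact}

\begin{proof}
Apply Theorem \ref{thm.classical}(1). In (1), the map cannot be decreasing on an infinite set. In (2), an infinite subset of $A$ on which $c(x,x',u)$ is constantly $1$ would be blue.
\end{proof}

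For distinct binary sequences $r$ and $s$ of the same length, let $\Delta(r,s)$ be the first place where they differ. When distinct sequences $r_x$ have been assigned to the members of a set of ordinals, we write $\Delta(x,y)$ for $\Delta(r_x,r_y)$. Of the three values of $\Delta$ on a triple, two are equal and the third is larger.

\begin{definition}
A triple $x<y<z$ is \emph{left}, \emph{right}, or \emph{outer} according as the largest of its three values is $\Delta(x,y)$, $\Delta(y,z)$, or $\Delta(x,z)$. A \emph{comb} is a set all of whose triples are right.
\end{definition}

For $x<y$ in a comb, $\Delta(x,y)$ depends only on $x$, and it is a strictly increasing function of $x$.

\begin{fact}\label{fact.types}
Let $\ka$ be an infinite regular cardinal and let $A$ have order type $\ka$.
\begin{enumerate}
\item No set of size four has all its triples outer.
\item If $A$ has no outer triple, then $A$ contains a comb of order type $\ka$.
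\item Suppose that the sequences have length $\ka$ and that $y<z$ lie above $A$. Then there are $v\in\{y,z\}$ and $A'\in[A]^\ka$ such that $\{x,x',v\}$ is left for all $x<x'$ in $A'$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Let $x_1<x_2<x_3<x_4$. If $\{x_1,x_2,x_3\}$ and $\{x_1,x_2,x_4\}$ are outer, then $\Delta(x_2,x_3)=\Delta(x_1,x_2)=\Delta(x_2,x_4)$. Hence $\{x_2,x_3,x_4\}$ is right.

(2) For each $x\in A$, the function $\Delta(x,\cdot)$ is non-increasing on the part of $A$ above $x$, so it is eventually constant. By regularity we can thin out $A$ so that $\Delta(x,y)=\Delta(x,z)$ whenever $x<y<z$. The result is a comb.

(3) Each $x\in A$ satisfies $\Delta(x,v)\le\Delta(y,z)<\ka$ for some $v\in\{y,z\}$. By regularity there are $v$ and $A'\in[A]^\ka$ such that $\Delta(\cdot,v)$ is constant on $A'$. These are as required.
\end{proof}

Part (3) is the usual reason for $2^\ka\nra(\ka+2,\om)^3$: one colors the left triples blue. Parts (1) and (2) give the following known variant of a theorem of Hajnal \cite{Hajnal64}.

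\begin{fact}\label{fact.hajnal}
$2^\mu\nra(\mu^+,4)^3$ for every infinite cardinal $\mu$.
\end{fact}

\begin{proof}
Assign distinct members of ${}^\mu2$ to the ordinals below $2^\mu$, and color the outer triples blue. There is no blue set of size four. A red set of order type $\mu^+$ would contain a comb of that type, and so yield a strictly increasing map from $\mu^+$ into $\mu$.
\end{proof}

\section{The relation fails, for $\ka$ a successor cardinal}\label{sec.3}

Coloring all left triples blue produces arbitrarily large finite blue sets. We shall select a family of left triples which is sparse enough to contain no blue set of size four, but which still has a member in every set of order type $\ka+2$.

\begin{definition}
Let $\vec r=\langle r_s:s<\ka\rangle$ be a one-to-one sequence in ${}^\ka2$. A \emph{thin system} for $\vec r$ is a sequence $\langle L_t:t<\ka\rangle$ such that $L_t\sse t$ and the map $s\mapsto\Delta(r_s,r_t)$ is one-to-one on $L_t$. The system \emph{meets} $X\sse\ka$ if there are $s,t\in X$ with $s\in L_t$.
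\end{definition}

\begin{lemma}\label{lem.thin}
Let $\ka$ be an uncountable regular cardinal.
\begin{enumerate}
\item If every such $\vec r$ has a thin system meeting all $X\in[\ka]^\ka$, then $\ka^+\nra(\ka+2,4)^3$.
\item If every such $\vec r$ has a thin system meeting all combs $X\in[\ka]^\ka$, then $\ka^+\nra(\ka+2,6)^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix distinct $r_x\in{}^\ka2$ for $x<\ka^+$. For each $y$ with $\ka\le y<\ka^+$, fix a bijection $\pi_y:\ka\ra y$, and let $\langle L^y_t:t<\ka\rangle$ be the thin system that the hypothesis provides for $\langle r_{\pi_y(s)}:s<\ka\rangle$. For $x'=\pi_y(t)$, put $L(x',y)=\pi_y[L^y_t]$. For $x'<y<\ka$, put $L(x',y)=\emptyset$. In all cases,
\begin{equation}\label{eq.thin}
\Delta(\cdot,x')\text{ is one-to-one on }L(x',y).
\end{equation}
Call a triple $x<x'<y$ \emph{selected} if it is left and $x\in L(x',y)$.

No set of size four has all its triples selected. For suppose $x_1<x_2<x_3<x_4$ is such a set. Since $\{x_1,x_2,x_3\}$ is left, $\Delta(x_1,x_3)=\Delta(x_2,x_3)$. Since $\{x_1,x_3,x_4\}$ and $\{x_2,x_3,x_4\}$ are selected, both $x_1$ and $x_2$ belong to $L(x_3,x_4)$. This contradicts \eqref{eq.thin}.

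(1) Color the selected triples blue. Let $A\cup\{y,z\}$ be a set of order type $\ka+2$ with last two points $y<z$. Take $v$ and $A'$ from Fact \ref{fact.types}(3), and note that $v\ge\ka$. By Fact \ref{fact.DM}(1), we may assume that $\pi_v^{-1}$ is increasing on $A'$. The system $\langle L^v_t:t<\ka\rangle$ meets $\pi_v^{-1}[A']$, so there are $x<x'$ in $A'$ with $x\in L(x',v)$. The triple $\{x,x',v\}$ is left, and therefore blue.

(2) Color a triple blue if it is selected or outer. Suppose $A\cup\{y,z\}$ is red, and choose $v$ and $A'$ as before. Since $A'$ has no outer triple, Fact \ref{fact.types}(2) lets us assume that it is a comb. Then $\pi_v^{-1}[A']$ is a comb for $\langle r_{\pi_v(s)}:s<\ka\rangle$, and we find a selected triple just as in (1). This is a contradiction.

Suppose now that $x_0<\dots<x_5$ form a blue set. It has no right triple, so the five ordinals $d_i=\Delta(x_0,x_i)$, for $1\le i\le5$, are distinct. Hence $\Delta(x_i,x_j)=\min(d_i,d_j)$ for $1\le i<j\le5$. Any sequence of five distinct ordinals has a monotone subsequence $d_i,d_j,d_k$ of length three. If it increases, then $\{x_i,x_j,x_k\}$ is right, which is impossible. If it decreases, then all four triples from $\{x_0,x_i,x_j,x_k\}$ are left. Being blue, they are all selected, which is also impossible.
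\end{proof}

We construct thin systems by a diagonalization of the kind that Hajnal used in \cite{Hajnal60} to derive $\om_1\nra(\om_1,\om+2)^2$ from CH.

\begin{lemma}\label{lem.succ}
Suppose $\ka=\mu^+=2^\mu$. Every one-to-one sequence $\vec r=\langle r_s:s<\ka\rangle$ in ${}^\ka2$ has a thin system which meets every comb of size $\ka$. If $2^{<\mu}=\mu$, then this system meets every $X\in[\ka]^\ka$.
\end{lemma}

\begin{proof}
Enumerate $[\ka]^\mu$ as $\langle S_\gamma:\gamma<\ka\rangle$. Say that $S\in[\ka]^\mu$ is \emph{wide at $t$} if $S\sse t$ and $\Delta(\cdot,t)$ takes $\mu$ many values on $S$. Given $t<\ka$, list in order type at most $\mu$ those $S_\gamma$ with $\gamma<t$ which are wide at $t$. Choose one point from each in turn, so that the chosen points have distinct values of $\Delta(\cdot,t)$. This is possible because fewer than $\mu$ values have been used at any step. Let $L_t$ be the set of chosen points.

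This is a thin system, and it meets $X$ provided that some $S\in[X]^\mu$ is wide at $\ka$ many $t\in X$. If $X$ is a comb of size $\ka$, then the first $\mu$ members of $X$ form such an $S$.

Now assume $2^{<\mu}=\mu$ and let $X\in[\ka]^\ka$ be arbitrary. Define $X_\sigma\sse X$ for $\sigma\in{}^{<\mu}2$, starting with $X_\emptyset=X$ and taking intersections at limit lengths. If $|X_\sigma|\ge2$, let $\xi_\sigma$ be the first place at which the sequences $r_s$, $s\in X_\sigma$, do not all agree, and put
\[
X_{\sigma^\frown i}=\{s\in X_\sigma:r_s(\xi_\sigma)=i\}\qquad(i<2).
\]
If $|X_\sigma|\le1$, let both $X_{\sigma^\frown i}$ be empty. The set $S=\{\min X_\sigma:X_\sigma\ne\emptyset\}$ has size at most $\mu$.

Let $t\in X$ lie above all members of $S$. If $t\in X_\sigma$, then $|X_\sigma|\ge2$, because $\min X_\sigma\in S$. By recursion, there is thus an increasing sequence of nodes $\sigma_\alpha\in{}^\alpha2$, for $\alpha<\mu$, with $t\in X_{\sigma_\alpha}$. The ordinals $\xi_{\sigma_\alpha}$ strictly increase. Let $s_\alpha\in S$ be the least member of that one of the two nonempty sets $X_{\sigma_\alpha^\frown i}$ which does not contain $t$. Then $\Delta(s_\alpha,t)=\xi_{\sigma_\alpha}$. Hence $S$ has size $\mu$ and is wide at $t$.
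\end{proof}

\begin{theorem}\label{thm.succ}
Let $\mu$ be an infinite cardinal and $\ka=\mu^+$. Then $\ka^+\nra(\ka+2,6)^3$. If $2^{<\mu}=\mu$, then $\ka^+\nra(\ka+2,4)^3$. In particular,
\[
\om_2\nra(\om_1+2,4)^3.
\]
\end{theorem}

\begin{proof}
If $2^\mu=\ka$, apply Lemmas \ref{lem.thin} and \ref{lem.succ}. Otherwise $\ka^+\le2^\mu$, and Fact \ref{fact.hajnal} gives $\ka^+\nra(\ka,4)^3$.
\end{proof}

A version of this construction works at some inaccessible cardinals. A set $E\sse\ka$ of nonzero limit ordinals is \emph{non-reflecting} if every nonzero limit ordinal $t<\ka$ has a closed unbounded subset disjoint from $E$. The following property of such sets is standard.

\begin{lemma}\label{lem.transversal}
Suppose $F\sse\ka$ is non-reflecting, and $D_\gamma$ is an unbounded subset of $\gamma$ for each $\gamma\in F$. For all $\beta\le t<\ka$, there is a one-to-one function $f$ on $F\cap(\beta,t]$ with $\beta<f(\gamma)\in D_\gamma$ for all $\gamma$ in its domain.
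\end{lemma}

\begin{proof}
We use induction on $t$. Only the case of a limit ordinal $t>\beta$ needs an argument. If $t\in F$, choose $\xi\in D_t$ above $\beta$; otherwise let $\xi=\beta$. Let $C$ be closed unbounded in $t$ and disjoint from $F$, and let $\langle c_i\rangle$ enumerate $\{\xi\}\cup(C\setminus\xi)$ increasingly. Each member of $F\cap(\xi,t)$ lies in exactly one interval $(c_i,c_{i+1})$.

Apply the inductive hypothesis to $(\beta,\xi]$ and to each $(c_i,c_{i+1}]$. The ranges of the resulting functions lie in the pairwise disjoint intervals $(\beta,\xi)$ and $(c_i,c_{i+1})$, none of which contains $\xi$. Let $f$ be their union, and set $f(t)=\xi$ if $t\in F$.
\end{proof}

\begin{theorem}\label{thm.inacc}
Suppose $\ka$ is strongly inaccessible, $E\sse\ka$ is stationary and non-reflecting, and $\diamondsuit(E)$ holds. Then $\ka^+\nra(\ka+2,4)^3$.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem.thin}(1). Fix $\vec r$ and a $\diamondsuit(E)$-sequence $\langle S_\gamma:\gamma\in E\rangle$. For $t<\ka$, let $F_t$ be the set of $\gamma\in E$ such that $\gamma\le t$ and
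\[
D^t_\gamma=\{\Delta(s,t):s\in S_\gamma\}\cap\gamma
\]
is unbounded in $\gamma$. Lemma \ref{lem.transversal} gives a one-to-one $f$ on $F_t$ with $f(\gamma)\in D^t_\gamma$. For each $\gamma\in F_t$ choose $s\in S_\gamma$ with $\Delta(s,t)=f(\gamma)$, and let $L_t$ be the set of chosen points. This defines a thin system.

Let $X\in[\ka]^\ka$. For $p\in{}^{<\ka}2$, put $X_p=\{s\in X:p\sse r_s\}$. Since $\ka$ is strongly inaccessible, there is a closed unbounded set of $\gamma<\ka$ such that every $p$ of length less than $\gamma$ satisfies the following.
\begin{itemize}
\item If $|X_p|<\ka$, then $X_p\sse\gamma$.
\item If $|X_p|=\ka$, then the two least members $s,s'$ of $X_p$ are below $\gamma$, and $\Delta(s,s')<\gamma$.
\end{itemize}
Choose such a $\gamma\in E$ with $S_\gamma=X\cap\gamma$, and take $t\in X\setminus\gamma$.

Given $\xi<\gamma$, let $p=r_t\restriction\xi$. Then $t\in X_p$, so $|X_p|=\ka$. Its two least members $s,s'$ lie in $S_\gamma$, and
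\[
\xi\le\min\bigl(\Delta(s,t),\Delta(s',t)\bigr)\le\Delta(s,s')<\gamma.
\]
Thus $D^t_\gamma$ is unbounded in $\gamma$. So $\gamma\in F_t$, and $L_t$ contains a member of $S_\gamma\sse X$.
\end{proof}

\section{The relation at a weakly compact cardinal}\label{sec.4}

In this section $\ka$ is either $\om$ or weakly compact. Thus $\ka^{<\ka}=\ka$, $2^\eta<\ka$ for all cardinals $\eta<\ka$, and every tree of height $\ka$ with levels of size less than $\ka$ has a cofinal branch.

As in Jones's proof in \cite{Jones07}, we use a tree of finite height, and we assemble a blue set from points that leave one branch at successive levels. Jones works in a forcing extension where $\mathfrak p>\om_1$. We instead attach to each node an ultrafilter concentrating on points that resemble that node.

Given a family $\mathcal S$ of subsets of a set $I$, call an ultrafilter $U$ on $I$ \emph{$\mathcal S$-complete} if the intersection of fewer than $\ka$ members of $U\cap\mathcal S$ always belongs to $U$. The next lemma is the familiar filter property of weakly compact cardinals.

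\begin{lemma}\label{lem.filter}
Let $\mathcal B$ and $\mathcal S$ be nonempty families of at most $\ka$ subsets of $I$. If any fewer than $\ka$ members of $\mathcal B$ have nonempty intersection, then $\mathcal B$ extends to an $\mathcal S$-complete ultrafilter.
\end{lemma}

\begin{proof}
List the families as $\langle B_\xi:\xi<\ka\rangle$ and $\langle S_\xi:\xi<\ka\rangle$. Write $S^1=S$ and $S^0=I\setminus S$. For $\sigma\in{}^\eta2$ with $\eta<\ka$, let $I_\sigma=\bigcap_{\xi<\eta}(B_\xi\cap S_\xi^{\sigma(\xi)})$. The nodes $\sigma$ with $I_\sigma\neq\emptyset$ form a tree of height $\ka$, which has a cofinal branch $g$. Take an ultrafilter $U$ containing all the sets $I_{g\restriction\eta}$. If $S_\xi\in U$, then $g(\xi)=1$. So the intersection of fewer than $\ka$ members of $U\cap\mathcal S$ includes some $I_{g\restriction\eta}$.
\end{proof}

Fix $c:[\ka^+]^3\ra2$. For $w<\ka^+$ and $a\in[w]^{<\ka}$, let
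\[
T(a,w)=\{z<\ka^+:a\sse z,\text{ and }c(x,x',z)=c(x,x',w)\text{ for all }x<x'\text{ in }a\}.
\]
This set contains $w$ and decreases as $a$ increases. If $z\in T(a,w)$, then $T(a,z)=T(a,w)$. Define $D_0=\ka^+$ and
\[
D_{j+1}=\{w\in D_j:T(a,w)\cap D_j\cap w\neq\emptyset\text{ for all }a\in[w]^{<\ka}\}.
\]

\begin{lemma}\label{lem.D}
Some $\delta<\ka^+$ belongs to $D_j$ for all $j<\om$.
\end{lemma}

\begin{proof}
For a large regular $\chi$, take $M\prec H(\chi)$ of size $\ka$ with $c\in M$, $\ka+1\sse M$, and ${}^{<\ka}M\sse M$. Let $\delta=M\cap\ka^+$, and suppose inductively that $\delta\in D_j$. If $a\in[\delta]^{<\ka}$, then $a$ and the restriction of $c(\cdot,\cdot,\delta)$ to $[a]^2$ belong to $M$. Hence $T(a,\delta)\cap D_j\in M$. This set contains $\delta$, so by elementarity it has a member below $\delta$. Thus $\delta\in D_{j+1}$.
\end{proof}

Fix such a $\delta$ and put $I=\delta+1$. For $x<y$ in $I$ and $i<2$, let
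\[
S(x,y,i)=\{z:x<z<y\text{ and }c(x,z,y)=i\},
\]
and let $\mathcal S$ be the family of these sets. By recursion on $j<\om$, we define ultrafilters $V^{j,b}_w$ on $I$ for all $b\le j$ and $w\in D_j\cap I$. Let $V^{j,j}_w$ be principal at $w$. For $j\ge1$, let $\mathcal S_j$ consist of the sets
\[
\{z\in D_{j-1}\cap I:S\in V^{j-1,b}_z\}\qquad(S\in\mathcal S,\ b<j).
\]
Use Lemma \ref{lem.filter} to choose an $\mathcal S_j$-complete ultrafilter $U^j_w$ on $I$ containing $T(a,w)\cap D_{j-1}\cap w$ for all $a\in[w]^{<\ka}$. For $b<j$ and $Z\sse I$, declare
\begin{equation}\label{eq.V}
Z\in V^{j,b}_w\iff\{z\in D_{j-1}\cap I:Z\in V^{j-1,b}_z\}\in U^j_w.
\end{equation}

\begin{lemma}\label{lem.V}
Let $b\le j$ and $w\in D_j\cap I$.
\begin{enumerate}
\item $V^{j,b}_w$ is $\mathcal S$-complete.
\item If $b<j$, then $T(a,w)\cap w\in V^{j,b}_w$ for all $a\in[w]^{<\ka}$.
\end{enumerate}
\end{lemma}

\begin{proof}
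We use induction on $j$. A principal ultrafilter is $\mathcal S$-complete, so let $b<j$.

(1) Take fewer than $\ka$ members of $\mathcal S\cap V^{j,b}_w$. By the $\mathcal S_j$-completeness of $U^j_w$, for $U^j_w$-almost every $z$ they all lie in $V^{j-1,b}_z$. By induction their intersection does too.

(2) For $U^j_w$-almost every $z$ we have $z\in T(a,w)\cap w$. If $b=j-1$, this suffices. Otherwise, for such $z$ the set $T(a,w)\cap w$ includes $T(a,z)\cap z$, which belongs to $V^{j-1,b}_z$ by induction.
\end{proof}

\begin{theorem}\label{thm.wc}
If $\ka$ is $\om$ or a weakly compact cardinal, then $\ka^+\ra(\ka+m,n)^3$ for all finite $m$ and $n$.
\end{theorem}

\begin{proof}
We may assume $m,n\ge3$. Suppose that $c$ has no blue set of size $n$, and keep the notation above. Choose a finite $N$ with $N\ra(m+n)^3_4$.

A \emph{chain} is a sequence $\delta=w_N>w_{N-1}>\dots>w_0$ with $w_j\in D_j$. A property holds for \emph{almost every chain} if it holds for $U^N_{w_N}$-almost every $w_{N-1}$, for $U^{N-1}_{w_{N-1}}$-almost every $w_{N-2}$, and so on down to $w_0$. This defines an ultrafilter on the set of chains. Repeated use of \eqref{eq.V} gives the following.
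\begin{itemize}
\item[$(*)$] Let $b\le i\le j\le N$, and let $Z\sse I$ depend only on $w_j,\dots,w_N$. Then $Z\in V^{j,b}_{w_j}$ for almost every chain if and only if $Z\in V^{i,b}_{w_i}$ for almost every chain.
\end{itemize}
When $i=b$, the latter condition says that $w_b\in Z$ for almost every chain.

Let $b<j$, $w\in D_j$, and $w<y\le\delta$. For $i<2$, put
\[
P^{j,b}(w,y,i)=\{x<w:S(x,y,i)\in V^{j,b}_w\}.
\]
By Lemma \ref{lem.V}(2), $V^{j,b}_w$ contains the interval $(x,w)$ for each $x<w$. So these two sets partition $w$, and exactly one of them belongs to $V^{j,b}_w$. For $b<j<k\le N$, define $e(b,j,k)$ and $d(b,j,k)$ in $\{0,1\}$ by requiring that almost every chain satisfy
\[
c(w_b,w_j,w_k)=e(b,j,k)\qquad\text{and}\qquad P^{j,b}\bigl(w_j,w_k,d(b,j,k)\bigr)\in V^{j,b}_{w_j}.
\]
Fix $K\sse N$ of size $m+n$ on whose triples both $e$ and $d$ are constant. The constant value of $e$ is $0$, since otherwise $\{w_j:j\in K\}$ would be blue for almost every chain.

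We claim that the constant value of $d$ is also $0$. Suppose it is $1$, and take $b<j_1<\dots<j_n$ in $K$. For a chain, write
\[
u_l=w_{j_l},\qquad V_l=V^{j_l,b}_{u_l},\qquad P_{lk}=P^{j_l,b}(u_l,u_k,1)\quad(l<k).
\]
Almost every chain has $P_{lk}\in V_l$ for all $l<k$. By $(*)$, we can fix a chain such that $P_{lk}\in V_i$ whenever $i\le l<k$. Now choose $x_1,\dots,x_n$ in turn, with $x_l$ in
\[
T(\{x_1,\dots,x_{l-1}\},u_l)\cap u_l\ \cap\bigcap_{p,k\,:\,l<p<k}P_{pk}\ \cap\bigcap_{i,k\,:\,i<l<k}S(x_i,u_k,1).
\]
This set belongs to $V_l$. Indeed, $x_i<u_i<u_l$ for $i<l$, so Lemma \ref{lem.V}(2) applies to the first term. The sets $P_{pk}$ are in $V_l$ by the choice of the chain. Finally, $S(x_i,u_k,1)\in V_l$ because $x_i$ was chosen from $P_{lk}$. We obtain $x_1<\dots<x_n$ such that, for all $i<l<k$,
\[
c(x_i,x_l,x_k)=c(x_i,x_l,u_k)=1.
\]
This is a blue set of size $n$, and the contradiction proves the claim.

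Now take $b<j<k_1<\dots<k_m$ in $K$. For a chain, write $u=w_j$, $y_p=w_{k_p}$, and $V=V^{j,b}_u$. Since $e$ and $d$ vanish on the triples from $K$, we can fix a chain with the following properties, using $(*)$ for the second.
\begin{itemize}
\item $\{y_1,\dots,y_m\}$ is red.
\item $\{x<u:c(x,y_p,y_q)=0\}\in V$ for all $p<q$.
\item $P^{j,b}(u,y_p,0)\in V$ for all $p$.
\end{itemize}
Let $Z\in V$ be the intersection of the finitely many sets in the last two items. Recursively choose, for $\xi<\ka$,
\[
x_\xi\in Z\cap T(\{x_\eta:\eta<\xi\},u)\cap\bigcap_{\eta<\xi,\ 1\le p\le m}S(x_\eta,y_p,0).
\]
Each $S(x_\eta,y_p,0)$ is in $V$ because $x_\eta\in Z$. By the two parts of Lemma \ref{lem.V}, the displayed set is in $V$, so the choice is possible.

The set $A=\{x_\xi:\xi<\ka\}$ has order type $\ka$ and lies below $u$. Every triple from $A\cup\{y_1,\dots,y_m\}$ which contains some $y_p$ is red. Fact \ref{fact.DM}(2) applies to $A$ and $u$, and gives a red $A'\in[A]^\ka$. Then $A'\cup\{y_1,\dots,y_m\}$ is a red set of order type $\ka+m$.
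\end{proof}

\begin{corollary}\label{cor.L}
Assume $V=L$. For an uncountable regular cardinal $\ka$, the following are equivalent.
\begin{enumerate}
\item $\ka$ is weakly compact.
\item $\ka^+\ra(\ka+m,n)^3$ for all finite $m$ and $n$.
\item $\ka^+\ra(\ka+2,4)^3$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm.wc}, it remains to refute (3) when $\ka$ is not weakly compact. If $\ka$ is a successor, use GCH and Theorem \ref{thm.succ}. Otherwise $\ka$ is strongly inaccessible. Jensen \cite{Jensen72} proved that in $L$ every uncountable regular cardinal which is not weakly compact has a non-reflecting stationary subset, and that $\diamondsuit(E)$ holds for each of its stationary subsets $E$. So Theorem \ref{thm.inacc} applies.
\end{proof}

\section{Exact Ramsey numbers}\label{sec.5}

Let $R(\alpha,n)$ denote the least ordinal $\gamma$ such that $\gamma\ra(\alpha,n)^3$. Our upper bounds adapt the elementary submodel proof of the unbalanced \Erdos--Rado theorem; see \cite{BHT93} and \cite{HL10}.

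\begin{lemma}\label{lem.link}
Let $\ka<\lambda$ be infinite regular cardinals such that $\rho^{<\ka}<\lambda$ for all $\rho<\lambda$. Suppose $c:[\lambda+1]^3\ra2$ has no red set of order type $\ka+2$ and no infinite blue set. Then there is $S\in[\lambda]^\lambda$ such that $c(x,x',\lambda)=1$ for all $x<x'$ in $S$.
\end{lemma}

\begin{proof}
For a large regular $\chi$, take $M\prec H(\chi)$ with $c,\lambda\in M$, $|M|<\lambda$, ${}^{<\ka}M\sse M$, and $\delta=M\cap\lambda\in\lambda$.

Suppose first that every $X\in M$ with $\delta\in X\sse\lambda$ contains some $x<\delta$ with $c(x,\delta,\lambda)=0$. We choose $x_\xi<\delta$ for $\xi<\ka$. Given $a=\{x_\eta:\eta<\xi\}$, let $X$ be the set of $z<\lambda$ above all members of $a$ such that
\[
c(x,x',z)=c(x,x',\delta)\qquad\text{and}\qquad c(x,z,\lambda)=c(x,\delta,\lambda)
\]
for all $x<x'$ in $a$ and all $x\in a$, respectively. Then $\delta\in X$, and $X\in M$ by the closure of $M$. Choose $x_\xi\in X\cap\delta$ with $c(x_\xi,\delta,\lambda)=0$. For $A=\{x_\xi:\xi<\ka\}$, every triple from $A\cup\{\delta,\lambda\}$ containing $\lambda$ is red. Fact \ref{fact.DM}(2) gives $A'\in[A]^\ka$ such that $A'\cup\{\delta\}$ is red. So $A'\cup\{\delta,\lambda\}$ is a red set of order type $\ka+2$, a contradiction.

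Hence there is $X\in M$ with $\delta\in X\sse\lambda$ such that $c(x,\delta,\lambda)=1$ for all $x\in X\cap\delta$. The set
\[
S=\{x'\in X:c(x,x',\lambda)=1\text{ for all }x\in X\cap x'\}
\]
belongs to $M$ and contains $\delta$. It is therefore unbounded in $\lambda$.
\end{proof}

\begin{theorem}\label{thm.upper}
Suppose $\ka$ is infinite, $\ka^{<\ka}=\ka$, and $4\le n<\om$. Then
\[
\ka^{+(n-3)}+1\ra(\ka+2,n)^3.
\]
In particular, $\ka^++1\ra(\ka+2,4)^3$.
\end{theorem}

\begin{proof}
We use induction on $n$. Let $\lambda=\ka^{+(n-3)}$. By Hausdorff's formula, $\rho^{<\ka}<\lambda$ for all $\rho<\lambda$. Suppose $c$ is a counterexample on $\lambda+1$, and take $S$ from Lemma \ref{lem.link}. Adding $\lambda$ to a blue subset of $S$ gives a blue set, so $S$ has no blue subset of size $n-1$. If $n=4$, then $S$ is a red set of order type $\ka^+$. If $n>4$, then $S$ has a subset of order type $\ka^{+(n-4)}+1$, which contains a red set of order type $\ka+2$ by induction. Both cases are contradictory.
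\end{proof}

For blue sets of size five, no rearrangement of $\ka^+$ many points helps.

\begin{theorem}\label{thm.five}
If $\ka$ is an infinite cardinal and $\ka^+\nra(\ka+2,4)^3$, then $L\nra(\ka+2,5)^3$ for every linear order $L$ of size at most $\ka^+$.
\end{theorem}

\begin{proof}
Fix a well-ordering $\prec$ of $L$ of type at most $\ka^+$, and a coloring $c_0$ witnessing $(L,\prec)\nra(\ka+2,4)^3$. For $x<y<z$ in $L$, let $c(x,y,z)=1$ if and only if $x\prec y$, and either $z\prec y$ or $\{x,y,z\}$ is $c_0$-blue.

If $x_1<\dots<x_5$ form a $c$-blue set, then $x_1\prec x_2\prec x_3\prec x_4$. These four points must then form a $c_0$-blue set, which is impossible.

Let $A\cup\{y,z\}$ have order type $\ka+2$ in $L$, with last two points $y<z$. By Fact \ref{fact.DM}(1), we may assume that $<$ and $\prec$ agree on $A$. If $v\prec x$ for some $v\in\{y,z\}$ and $x\in A$, then $c(x,x',v)=1$ for any $x'>x$ in $A$. Otherwise $A\cup\{y,z\}$ has order type $\ka+2$ under $\prec$ as well, so it contains a $c_0$-blue triple. The two orders agree on the two $<$-least points of that triple, so it is $c$-blue.
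\end{proof}

\begin{corollary}\label{cor.numbers}
Suppose $2^{<\mu}=\mu$ and $\ka=\mu^+=2^\mu$. Then
\[
R(\ka+2,4)=\ka^++1.
\]
If also $2^\ka=\ka^+$, then $R(\ka+m,n)=\ka^{++}$ for all finite $m\ge2$ and $n\ge5$.
\end{corollary}

\begin{proof}
Since $\ka^{<\ka}=\ka$, the first equality follows from Theorems \ref{thm.succ} and \ref{thm.upper}. For the second, Theorems \ref{thm.succ} and \ref{thm.five} exclude all ordinals below $\ka^{++}$, while Theorem \ref{thm.classical}(2) applied to $\ka^+$ gives $\ka^{++}\ra(\ka^++1,n)^3$.
\end{proof}

In particular, assume CH. Then $R(\om_1+2,4)=\om_2+1$, so $2^{\om_1}\ra(\om_1+2,4)^3$ holds if and only if $2^{\om_1}>\om_2$. Moreover, Theorems \ref{thm.classical}(2) and \ref{thm.succ} show that for every finite $n\ge4$,
\[
\om_2\ra(\alpha,n)^3\quad\text{if and only if}\quad\alpha\le\om_1+1.
\]

\section{Final Comments and Open Problems}\label{sec.6}

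Corollary \ref{cor.L} concerns only regular cardinals. If $\ka$ is a singular strong limit cardinal, then $\ka^+\ra(\ka+1,n)^3$ by Theorem \ref{thm.classical}(2), but neither of our main constructions applies.

\begin{question}
Does $\ka^+\ra(\ka+2,4)^3$ hold for singular strong limit cardinals $\ka$?
\end{question}

The proof of Theorem \ref{thm.succ} gives $\ka^+\nra(\ka+2,4)^3$ for $\ka=\mu^+$ except when $2^{<\mu}=2^\mu=\ka$. In that case it gives only the weaker conclusion with six in place of four. The first instance is the following.

\begin{question}
Does $2^{\om}=2^{\om_1}=\om_2$ imply $\om_3\nra(\om_2+2,4)^3$?
\end{question}

We do not know whether $V=L$ is needed in Corollary \ref{cor.L}.

\begin{question}
Can an uncountable regular cardinal $\ka$ which is not weakly compact satisfy $\ka^+\ra(\ka+2,4)^3$?
\end{question}

Finally, the points $y_1,\dots,y_m$ in the proof of Theorem \ref{thm.wc} are taken from a decreasing chain of ordinals, so that proof cannot produce infinitely many of them.

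\begin{question}
Does every weakly compact cardinal $\ka$ satisfy $\ka^+\ra(\ka+\om,4)^3$?
\end{question}

\end{document}
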